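\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\lambda}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GK}{\operatorname{GK}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Fine structure of translated simple modules]{Fine structure of translated simple modules and of Kac modules}
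\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every primitive ideal $I$ in the enveloping algebra of a complex semisimple Lie algebra is the annihilator of a simple module $V$ with the following property: for some finite dimensional module $E$, every simple module whose annihilator strictly contains $I$ is a subquotient of $E\otimes V$. We then answer, for each primitive ideal, Kostant's question whether the tensor product of a simple and a finite dimensional module has finite length. As an application, we show that all Kac modules over $\mf{gl}(m|n)$ with simple input have finite length if and only if $m+n\le 3$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

Tensoring with finite dimensional modules is the basic operation on modules over a complex semisimple Lie algebra $\s$. If $V$ is simple and $E$ is finite dimensional, then $E\otimes V$ is noetherian, and Kostant asked in \cite[\S1.3]{Ko} whether it has finite length. It does for $\s=\mf{sl}(2)$, and also for holonomic $V$, see \cite{Lo,MMM}. Stafford found a counterexample for $\mf{sl}(2)\oplus\mf{sl}(2)$ in \cite[Theorem~4.1]{St}.

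Later work has concentrated on the well-behaved part of $E\otimes V$. Its socle is shown to be essential in \cite{CCM} for type $A$, and in \cite{MMM} for holonomic $V$. The subquotients whose annihilators are as small as possible form the \emph{rough structure}, which in type $A$ is governed by category $\mc O$, see \cite{MS}. The \emph{fine structure} takes into account the subquotients with larger annihilators as well. For non-holonomic $V$ we know of no general result about it.

The same gap appears for Lie superalgebras. Chen and Mazorchuk \cite{CM} realize all simple supermodules in type I as tops $L(V)$ of Kac modules $K(V)$, and compute the rough structure of $K(V)$ for $\mf{gl}(m|n)$. They point out in \cite[Subsection~5.4]{CM} that their method says nothing about subquotients with larger annihilators, and that $K(V)$ might fail to be artinian.

The aim of this paper is to determine how complicated the fine structure can be. Our first main result says that everything occurs, and that it occurs for a single simple module.

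{\bf Theorem A.} {\em Let $I$ be a primitive ideal of $U(\s)$. There are a simple module $V$ with annihilator $I$ and a finite dimensional module $E$ such that $U(\s)/I'$ is a subquotient of $E\otimes V$, for every primitive ideal $I'\supsetneq I$. In particular, every simple module whose annihilator strictly contains $I$ is a subquotient of $E\otimes V$.}

For minimal $I$, the one module $E\otimes V$ thus involves all simple modules with the same central character as $V$ and with non-minimal annihilator.

Our second main result answers Kostant's question for every primitive ideal. Let $V(\mu)$ denote the simple module with highest weight $\mu$. By Duflo's theorem, each primitive ideal has the form $\Ann V(x\cdot\la)$, where $\la$ is dominant and the element $x$ of the integral Weyl group of $\la$ is the longest one in its coset modulo the stabilizer of $\la$.

{\bf Theorem B.} {\em Let $I=\Ann V(x\cdot\la)$, with $x$ and $\la$ as above. Then $E\otimes V$ has finite length, for all simple $V$ with annihilator $I$ and all finite dimensional $E$, if and only if either $x=e$, or $\la$ is integral and $x$ has a unique reduced expression.}

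So finite length is exceptional. For a simple Lie algebra of rank $r$, it is guaranteed by exactly $r+1$ of the primitive ideals with a given regular integral central character. It holds for all simple modules only if $\s=\mf{sl}(2)$. Our third main result settles the question from \cite{CM}.

{\bf Theorem C.} {\em Let $\g$ be $\mf{gl}(m|n)$ or $\mf{osp}(2|2n)$, where $m,n\geq 1$. The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item $K(V)$ has finite length, for every simple $\g_0$-supermodule $V$.
\item Every simple $\g$-supermodule has finite length over $\g_0$.
\item $\g$ is one of $\mf{gl}(1|1)$, $\mf{gl}(2|1)$, $\mf{gl}(1|2)$ and $\mf{osp}(2|2)$.
\end{enumerate}
If they fail, then there are a simple $V$ and a primitive ideal $I'\subset U(\g_0)$ of infinite codimension such that, up to parity, $L(N)$ is a subquotient of $K(V)$ for every simple $N$ annihilated by $I'$.}

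The idea of looking for such examples among modules defined by one relation is due to Stafford \cite{St}. The idea of proving simplicity by showing that a generic hypersurface contains no smaller coisotropic cone is due to Bernstein and Lunts \cite{BL,Lu}; see \cite{Be,dSS} for accounts of its later use, in particular by Coutinho. We need a relation which lies in every non-zero ideal of $U(\s)/I$. Its symbol vanishes on the boundary of a nilpotent orbit, so the arguments of \cite{BL,Lu} on a smooth projective variety do not apply. Instead, we reduce to their theorem by a degeneration at one point of the orbit. The positive half of Theorem~B uses a Perron--Frobenius argument in the style of \cite{KMMZ}.

Section~\ref{s2} fixes notation and recalls known facts. Section~\ref{s3} contains the geometric input. Theorem~A is proved in Section~\ref{s4} and Theorem~B in Section~\ref{s5}. Section~\ref{s6} deals with Kac modules and Theorem~C.

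\section{Preliminaries}\label{s2}

\subsection{Associated varieties}
Let $G$ be the adjoint group of $\s$ and let $U=U(\s)$, with its standard filtration. \emph{Very general} means outside a countable union of proper closed subvarieties. A finitely generated module $M$ has an associated variety $\Var(M)\subset\s^*$, whose dimension is the Gelfand--Kirillov dimension $\GK(M)$. It also has a Bernstein number, a positive integer which is additive on modules of the same dimension. Tensoring with a non-zero finite dimensional module changes neither $\GK(M)$ nor $\GK(U/\Ann M)$.

Let $I$ be a primitive ideal. The ring $U/I$ has finite length as a bimodule. The prime ideals containing $I$ are primitive and finite in number. If $I$ has infinite codimension, then $U/I$ is not artinian. We refer to \cite{Ja} for all this. We will also use three deeper facts.
\begin{enumerate}[(V1)]
\item $\Var(U/I)$ is the closure of a nilpotent orbit $\OO$, see \cite{Jo}. Every proper quotient ring of $U/I$ has its associated variety in $\overline\OO\setminus\OO$.
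\item If $IM=0$, then $\Var(M)\cap\OO$ is coisotropic in $\OO$, see \cite{Ga}.
\item If $V$ is simple and $\Ann V=I$, then $\Var(V)$ meets $\OO$, see \cite[Theorem~1.1]{Lo}.
\end{enumerate}

A module $X$ over a prime noetherian ring $B$ is \emph{non-torsion} if it survives tensoring with the Goldie quotient ring $Q(B)$. Equivalently, $B$ embeds in a finite direct sum of copies of $X$. A finitely generated $U/I$-module $X$ is non-torsion if and only if $\GK(X)=\dim\OO$.

\subsection{Projective functors}
Let $\Lambda$ be the weight lattice and $\Delta(\la)$ the Verma module with highest weight $\la$. We call $\la$ \emph{dominant} if $\langle\la+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$, for all positive roots $\alpha$. Denote by $W_\la$ the integral Weyl group of $\la$, and by $\mc M_\la$ the category of finitely generated modules with the generalized central character of $\la$.

Let $\la$ be dominant and regular. For $w\in W_\la$, let $\theta_w$ be the indecomposable projective endofunctor of $\mc M_\la$ which sends $\Delta(\la)$ to the projective cover of $V(w\cdot\la)$. The Kazhdan--Lusztig orders are normalized so that $e$ is minimal. The following facts are standard, see \cite{BG,Ja} and the summaries in \cite{CCM,MMM}.
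\begin{enumerate}[(P1)]
\item For dominant $\nu\in\la+\Lambda$, the translation functors $T=T_\la^\nu$ and $T'=T_\nu^\la$ are biadjoint, and $TT'$ is a direct sum of copies of $\Id$. If the stabilizer of $\nu$ is $\{e,s\}$, then $TT'\cong\Id^{\oplus2}$ and $T'T\cong\theta_s$. The module $TV(x\cdot\la)$ is $V(x\cdot\nu)$ if $x$ is the longest element in its coset modulo the stabilizer of $\nu$, and is zero otherwise. Every indecomposable projective functor on $\mc M_\la$ is a summand of some $T_\la^\nu\theta_w$.
\item If $\Ann M\subset\Ann M'$, then $\Ann FM\subset\Ann FM'$, for each projective functor $F$.
\item The $\theta_w$ compose like the Kazhdan--Lusztig basis. If $\theta_wV(x\cdot\la)\ne0$, then $w\le_{LR}x$. We have $\Ann V(x\cdot\la)\subset\Ann V(y\cdot\la)$ if and only if $y\le_Lx$.
\item The functor $-\otimes_U\Delta(\la)$ is exact and fully faithful on Harish-Chandra bimodules with the right central character of $\la$, and it commutes with projective functors. It induces a bijection between the ideals of $U/\Ann\Delta(\la)$ and the submodules of $\Delta(\la)$.
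\end{enumerate}
We also need the description of the cell of a simple reflection $s$ from \cite[Proposition~3.8]{Lus}.
\begin{enumerate}[(P1)]\setcounter{enumi}{4}
\item The two-sided cell $\mc J$ of $s$ consists of the elements $x\neq e$ of the irreducible factor containing $s$ which have a unique reduced expression. Its left and right cells are given by the last and the first letter, respectively. Only $e$ lies strictly below $\mc J$.
\end{enumerate}

\subsection{The smallest ideal}\label{s2.3}
Let $I$ be primitive, $A=U/I$, and let $\OO$ be the orbit from (V1). Being prime and of finite length as a bimodule, $A$ has a smallest non-zero ideal $J$, and $J^2=J$. We call an $A$-module \emph{small} if $J$ annihilates it. Small modules form a Serre subcategory. A simple $A$-module is either small or faithful.

For an $A$-module $V$ without non-zero small submodules, set $\widehat V=\Hom_A(J,V)$, with the action $(a\varphi)(j)=\varphi(ja)$. We embed $V$ in $\widehat V$ by $v\mapsto(j\mapsto jv)$, and set $H(V)=\widehat V/V$. For $j\in J$ we have $j\varphi=\varphi(j)\in V$. Hence $H(V)$ is small and $V$ is essential in $\widehat V$.

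\begin{lem}\label{hull}
Let $E\subset J$ be a finite dimensional $\mathrm{ad}$-stable subspace with $J=AE$.
\begin{enumerate}[$($a$)$]
\item The module $\widehat V$ embeds in $E^*\otimes V$.
\item If $M\supset V$ has no non-zero small submodule and $M/V$ is small, then $M/V$ embeds in $H(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction to $E$ is injective. It is a homomorphism since $\varphi(ux)=x\varphi(u)-\varphi([x,u])$, for $x\in\s$ and $u\in E$. For (b), send $m\in M$ to the map $j\mapsto jm$.
\end{proof}

\begin{lem}\label{tilde}
The ring $\widetilde A=\{q\in Q(A)\mid Jq\subset J\}$ satisfies $\widetilde AJ\subset J$.
\end{lem}

\begin{proof}
The map $q\mapsto(u\mapsto uq)$ embeds $\widetilde A$ in $E^*\otimes J$, compatibly with both the left and the adjoint action. So the bimodule $Y=\widetilde A/J$ is generated, on either side, by a finite dimensional $\mathrm{ad}$-stable subspace. It therefore has the same Gelfand--Kirillov dimension on both sides. As $JY=0$, this dimension is less than $\dim\OO$. The quotient of $A$ by the right annihilator of $Y$ embeds in a finite direct sum of copies of $Y$. Hence this annihilator is non-zero and contains $J$.
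\end{proof}

\begin{lem}\label{small}
A finitely generated $A$-module $M$ with $\Var(M)\cap\OO=\varnothing$ is small.
\end{lem}

\begin{proof}
Otherwise $JM$ has a simple quotient. It is faithful since $J^2=J$, which contradicts (V3).
\end{proof}

\section{Coisotropic cones in nilpotent orbits}\label{s3}

\subsection{The statement}
A nilpotent orbit is stable under dilations, and its symplectic form has weight one. By a \emph{cone} we mean a non-empty closed subvariety which is stable under dilations. This section is devoted to the following result.

\begin{thm}\label{geom}
Let $\OO$ be a nilpotent orbit of dimension $2n\ge6$, and let $f_0$ be a non-zero function on $\OO$ given by a homogeneous polynomial. Let $d$ be large enough. Let $\Sigma$ be a $G$-stable space of functions on $\OO$, given by homogeneous polynomials of degree $d$, which contains all polynomial multiples of $f_0$ of degree $d$. Then, for very general $f\in\Sigma$, the hypersurface $\{f=0\}\subset\OO$ contains no coisotropic cone of dimension at most $2n-2$.
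\end{thm}

We will deduce it from its analogue for vector spaces.

\begin{thm}[\cite{BL,Lu}]\label{BLthm}
Let $F$ be a very general homogeneous polynomial of degree at least $4$ on a symplectic vector space of dimension at least $4$. Then the only coisotropic cone contained in $\{F=0\}$ is this hypersurface itself.
\end{thm}

\begin{lem}\label{limit}
Let $\mc X\to C$ be a smooth morphism to a smooth curve, equipped with a relative symplectic form. Let $\mc Z\subset\mc X$ be an irreducible closed subvariety which dominates $C$ and has coisotropic general fibers. Then all components of all fibers of $\mc Z$ are coisotropic. In particular, tangent cones of coisotropic subvarieties are coisotropic.
\end{lem}

\begin{proof}
Let $Z$ be a component of the fiber over $0\in C$, and let $D$ be a divisor over $Z$ in the normalization of $\mc Z$. Near a general point of $D$, the normalization has analytic coordinates $(u,w)$ in which the map to $C$ is a power of $u$, and $D\to Z$ is an immersion. Thus the tangent space of $Z$ at a general point is a limit of tangent spaces of general fibers. Being coisotropic is a closed condition on subspaces. For the last claim, use the deformation to the tangent space, with the relative form $t^{-2}\omega$.
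\end{proof}

\subsection{A local obstruction}\label{s3.2}
Fix $y\in\OO$. The quotient $\OO/\C^*$ is a contact manifold. By Darboux's theorem, there are analytic coordinates $(\tau,z,x)$ near $y$, with $x=(p,q)\in\C^{2n-2}$ and $y=(1,0,0)$, such that dilations act only on $\tau$ and
\[
\omega=d\Big(\tau\big(dz+\tfrac12\textstyle\sum_i(p_i\,dq_i-q_i\,dp_i)\big)\Big).
\]
A homogeneous function of degree $d$ has the form $f=\tau^d\varphi(z,x)$. Along $\{f=0\}$, its Hamiltonian vector field projects to a unit multiple of
\begin{equation}\label{delta}
\delta=\xi_\varphi+\tfrac12\varphi_z\,\mathsf E_x-\tfrac12(\mathsf E_x\varphi)\,\partial_z .
\end{equation}
Here $\mathsf E_x$ is the Euler field in $x$ and $\xi_\varphi=\sum_i(\varphi_{p_i}\partial_{q_i}-\varphi_{q_i}\partial_{p_i})$. Note that $\delta\varphi=0$.

For each $j\ge4$, choose $F_j\in\C[x]$ of degree $j$ as in Theorem~\ref{BLthm}, with $\{F_j=0\}$ smooth away from the origin. Put $S^0=\C[x]/(F_j)$ and $\xi=\xi_{F_j}$. Then
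\begin{equation}\label{inj}
\xi\text{ is injective on the homogeneous components of $S^0$ of positive degree.}
\end{equation}
Indeed, the zero set of a non-zero element of the kernel would be a cone of codimension one in $\{F_j=0\}$ which is tangent to $\xi$, and hence coisotropic. The derivation $\xi$ raises degrees by $j-2$, and $\dim S^0_{j+1}>\dim S^0_3$. So we can choose $G_j\in\C[x]$, homogeneous of degree $j+1$, whose image in $S^0$ does not lie in $\xi(S^0_3)$.

\begin{lem}\label{local}
Assume that $f=\tau^d\varphi$, where
\[
\varphi=z^j+F_j(x)+G_j(x)+(\text{terms of order at least }j+2).
\]
Then no irreducible coisotropic cone $Z\subset\{f=0\}$ of dimension $m\le2n-2$ contains $y$.
\end{lem}

\begin{proof}
Assume that $y\in Z$. Locally, $Z$ is the product of the $\tau$-line and a germ $Z^\flat$ in the coordinates $(z,x)$. Let $Y$ be a component of the tangent cone of $Z^\flat$. It has dimension $m-1$, and $z^j+F_j$ vanishes on it. By Lemma~\ref{limit}, $\C_\tau\times Y$ is coisotropic for the form $d\tau\wedge dz+\sum_i dp_i\wedge dq_i$.

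Suppose that $z$ does not vanish on $Y$. Then the general fibers of $z:Y\to\C$ are coisotropic in $\C^{2n-2}$. By Lemma~\ref{limit}, $Y\cap\{z=0\}$ is a coisotropic cone of dimension $m-2<2n-3$ in $\{F_j=0\}$, which is impossible. So $z$ vanishes on $Y$, and $Y$ itself is a coisotropic cone in $\{F_j=0\}$. We conclude that $Y=\{z=F_j=0\}$ and $m=2n-2$.

Let $R=\C\{z,x\}/(\varphi)$, with maximal ideal $\mf m$. Its associated graded ring is the normal domain $S=\C[z,x]/(z^j+F_j)$, and $S/(z)=S^0$ is a domain as well. The ring $R$ is an isolated hypersurface singularity of dimension $2n-2\ge4$, so it is factorial by \cite[XI, Corollaire~3.14]{Gr}. Hence a component of $Z^\flat$ is defined by a prime element $g\in\mf m$. As $Z$ is coisotropic, we have
\begin{equation}\label{darboux}
\delta g=ag,\quad\text{for some }a\in R.
\end{equation}
By the previous paragraph, the initial form of $g$ has the same zero set as $z$ in $\operatorname{Spec}S$. So we may assume that $g=z^e+h$, where $e\ge1$ and $h\in\mf m^{e+1}$.

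The derivation $\delta$ raises orders by at least $j-2$. It induces on $S$ the derivation $\xi$, with $\xi(z)=0$. By \eqref{delta} and Euler's formula, we have in $R$
\[
\delta z\in\mf m^j\quad\text{ and }\quad\delta z\equiv\tfrac12z\varphi_z-\tfrac12G_j\pmod{\mf m^{j+2}} .
\]
In particular, $\delta g\in\mf m^{e+j-1}$, so $a\in\mf m^{j-1}$. Consider \eqref{darboux} in $R/(z^e)$, whose associated graded ring is $S/(z^e)$. It gives
\begin{equation}\label{key}
\delta h-\tfrac e2z^{e-1}G_j-ah\equiv0\pmod{(z^e)+\mf m^{e+j+1}} .
\end{equation}
Let $h_1\in S_{e+1}$ be the class of $h$. By \eqref{key}, we have $\xi(h_1)\in(z^e)$. By \eqref{inj}, this forces $h_1\in(z^e)$. After multiplying $g$ by a unit, we may thus assume that $h\in\mf m^{e+2}$.

Now let $h_2\in S_{e+2}$ be the class of $h$. Then \eqref{key} gives $\xi(h_2)\equiv\frac e2z^{e-1}G_j$ modulo $(z^e)$. Using \eqref{inj} again, we get $h_2=z^{e-1}u$ with $u\in S_3$. Therefore $\xi(u)=\frac e2G_j$ in $S^0$, contrary to the choice of $G_j$.
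\end{proof}

\subsection{Proof of Theorem~\ref{geom}}
Choose $y$ with $f_0(y)\neq0$. For large $d$, the functions $\tau^{-d}f$, where $f\in\Sigma$, realize all jets in $(z,x)$ of order $4n+5$. So we can pick, for each of the $2n+1$ values $j=4,6,\dots,4n+4$, an element of $\Sigma$ as in Lemma~\ref{local}. These elements span a subspace $\Sigma'$ of dimension $2n+1$. Every non-zero element of $\Sigma'$ is, up to a scalar, of the form required in Lemma~\ref{local}.

Assume that the theorem fails. The cones in $\OO$ belong to countably many algebraic families. So there are a number $m\le2n-2$, an irreducible variety $B$ with a dominant morphism $B\to\Sigma$, $b\mapsto f_b$, and an algebraic family of irreducible coisotropic cones $Z_b\subset\{f_b=0\}$ of dimension $m$. Let $\mc Y\subset\Sigma\times\OO$ be the closure of the set of pairs $(f_b,y')$ with $y'\in Z_b$. Then $\dim\mc Y\ge\dim\Sigma+m$. Replacing $B$ by $G\times\C^*\times B$, we may assume that $\mc Y$ is stable under $G$ and under rescaling of $f$. Since $G$ is transitive on $\OO$, the fiber of $\mc Y$ over $y$ is a cone of codimension at most $2n$ in $\Sigma$. It therefore contains a non-zero element $f\in\Sigma'$.

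The pair $(f,y)$ is the limit, along a curve, of pairs $(f_{b(t)},y(t))$ with $y(t)\in Z_{b(t)}$. The limit of the $Z_{b(t)}$ in $\OO$ is a cone of pure dimension $m$ which contains $y$ and on which $f$ vanishes. It is coisotropic by Lemma~\ref{limit}. This contradicts Lemma~\ref{local}. \qed

\section{Simple modules with universal fine structure}\label{s4}

\subsection{The main theorem}
We keep the notation of Subsection~\ref{s2.3} and put $\dim\OO=2n$. Fix a countable algebraically closed subfield $\kk\subset\C$ over which $\s$, $J$ and all primitive ideals containing $I$ are defined. For a field $\kk\subset F\subset\C$, let $A_F$ be the corresponding form of $A$. The group $\Aut(\C/\kk)$ acts on $A$ by ring automorphisms. We call two modules \emph{conjugate} if they differ by a twist with such an automorphism.

\begin{thm}\label{main}
There are pairwise conjugate faithful simple $A$-modules $V_1,\dots,V_r$ such that $A/J$ embeds in $H(V_1)\oplus\dots\oplus H(V_r)$.
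\end{thm}

The claim is trivial if $J=A$, so we assume that $J\ne A$. The main case is $2n\geq6$. The two remaining cases are treated in Subsection~\ref{s4.3}.

\subsection{Orbits of dimension at least six}
We give $A$ the filtration induced from $U$, and view symbols as functions on $\overline\OO$. An element whose symbol is not identically zero generates a left ideal with torsion quotient, and is therefore regular. Conversely, every essential left ideal contains such an element.

Write $Q(A_\kk)=\Mat_\varrho(\mathbb D)$, where $\mathbb D$ is a skew field, and let $e_{ab}$ be the matrix units. Set
\[
N_1=e_{12}+e_{23}+\dots+e_{\varrho-1,\varrho}\quad\text{ and }\quad N_2=e_{\varrho1}.
\]
The elements $a\in J_\kk$ with $aN_1,aN_2\in J_\kk$ form an essential left ideal. Pick an element $P_0$ in it with non-zero symbol $f_0$, and put $P_1=P_0N_1$ and $P_2=P_0N_2$.

Let $d$ be larger than the degrees of $P_0,P_1,P_2$, and large enough for Theorem~\ref{geom}. Let $P_3,\dots,P_l$ be a basis of the elements of $J_\kk$ of degree at most $d$. The symbols of degree $d$ of the elements of $J$ form a space $\Sigma$ as in Theorem~\ref{geom}. It has no base points in $\OO$, as it is non-zero and $G$-stable. Set
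\[
P=c_0P_0+c_1P_1+\dots+c_lP_l\in J,
\]
where $c_0,\dots,c_l\in\C$ are very general. We may assume that the $c_i$ are algebraically independent over $\kk$, and that the conclusion of Theorem~\ref{geom} holds for the symbol $f$ of $P$. Put $F'=\kk(c_1,\dots,c_l)$ and $F=F'(c_0)$.

\begin{lem}\label{dich}
Every subquotient of $A/AP$ is either small or has dimension $2n-1$.
\end{lem}

\begin{proof}
Its associated variety lies in $\overline\OO\cap\{f=0\}$. If its dimension is less than $2n-1$, then this variety misses $\OO$, by (V2) and Theorem~\ref{geom}. Now apply Lemma~\ref{small}.
\end{proof}

By Lemma~\ref{tilde}, we have $AP\subset\widetilde AP\subset J$. Define
\[
M=A/\widetilde AP\quad\text{ and }\quad X=J/\widetilde AP,\quad\text{ so that }\quad M/X\cong A/J .
\]

\begin{lem}\label{MX}
The module $M$ has no non-zero small submodule. The module $X$ is non-zero and has no non-zero small quotient.
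\end{lem}

\begin{proof}
If $a\in A$ and $Ja\subset\widetilde AP$, then $JaP^{-1}=J^2aP^{-1}\subset J\widetilde A\subset J$, so $a\in\widetilde AP$. This proves the first claim. If $X$ were zero, then $M=A/J$ would be non-zero and small. Finally, $JX=X$.
\end{proof}

The Bernstein number of $X$ may be larger than one, so $X$ need not be simple for reasons of multiplicity. We use instead that $P$ is linear in the $c_i$.

\begin{lem}\label{bertini}
The $A_F$-module $A_F/A_FP$ has no submodule $Y$ such that both $Y$ and the quotient by $Y$ have dimension $2n-1$.
\end{lem}

\begin{proof}
Let $R=A_{F'}[c_0]$, $\mc W=R/RP$ and $Q'=Q(A_{F'})=\Mat_\varrho(\mathbb D(c_1,\dots,c_l))$. Localizing $\mc W$ at the non-zero elements of $F'[c_0]$ gives $A_F/A_FP$, and $Y$ is the localization of a submodule of $\mc W$. So it is enough to prove the following two claims.
\begin{enumerate}[(i)]
\item The $Q'[c_0]$-module $Q'\otimes_{A_{F'}}\mc W$ is simple.
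\item If a subquotient $\mc W'$ of $\mc W$ is torsion over $A_{F'}$, then the $A_F$-module $F\otimes_{F'[c_0]}\mc W'$ has dimension at most $2n-2$.
\end{enumerate}

We have $P=P_0(c_0+\Theta)$, where $\Theta=c_1N_1+c_2N_2+\sum_{i\ge3}c_iP_0^{-1}P_i$. The module in (i) is thus $Q'$, on which $c_0$ acts as right multiplication by $-\Theta$. We have to show that the space of rows $\mathbb D(c_1,\dots,c_l)^\varrho$ has no proper non-zero $\Theta$-invariant left subspace.

Such a subspace survives the specialization of any one variable $t$ to a value in $\kk$. Indeed, let $\mathbb D'$ be the skew field generated by $\mathbb D$ and the other variables. The intersection of our subspace with $\mathbb D'[t]^\varrho$ is an invariant direct summand of the same rank, since $\mathbb D'[t]$ is a principal ideal domain. We can therefore put $c_1=1$ and $c_i=0$ for $i\ge3$. The space of rows then becomes the $\mathbb D(c_2)[u]$-module $\mathbb D(c_2)[u]/(u^\varrho-c_2)$, with $u$ acting as $\Theta$. This quotient is the skew field $\mathbb D(u)$, so the module is simple. This proves (i).

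For (ii), filter $R$ by giving $c_0$ the degree $d-\deg P_0>0$. The symbol of $P$ becomes $c_0f_0+f$. Finitely many generators of $\mc W'$ are annihilated by a common element of $A_{F'}$ with non-zero symbol $f_1$. Hence the associated variety of $\mc W'$ over $F'$ lies in
\[
\{f_1=0,\ c_0f_0+f=0\}\subset\overline\OO\times\mathbb A^1 .
\]
Where $f_0\ne0$, this set projects injectively to $\{f_1=0\}$. Its remaining part lies in $\{f_0=f=0\}\times\mathbb A^1$. Here $\{f_0=f=0\}$ has dimension at most $2n-2$, since $f$ is generic over $\kk$ and $\Sigma$ has no base points in $\OO$. So $\mc W'$ has dimension at most $2n-1$ over $F'$. If some elements $w_i\in\mc W'$ become linearly independent over $F$, then the elements $c_0^jw_i$ are linearly independent over $F'$. Hence localization lowers the dimension by at least one, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $2n\ge6$]
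The group $\Gamma=\Aut(\C/F)$ fixes $P$ and preserves $J$ and $\widetilde A$. So it acts semilinearly on $A/AP$, $M$ and $X$. Its fixed field is $F$, and so $\Gamma$-stable submodules are defined over $F$.

Suppose that $X'$ is a proper non-zero $\Gamma$-stable submodule of $X$. By Lemmata~\ref{dich} and~\ref{MX}, both $X'$ and $X/X'$ have dimension $2n-1$. The preimage of $X'$ in $A/AP$ then contradicts Lemma~\ref{bertini}. So there is no such $X'$.

Now let $X''$ be a maximal submodule of $X$. We have just seen that $\bigcap_{\gamma\in\Gamma}\gamma X''=0$. The simple modules $X/\gamma X''$ are pairwise conjugate, faithful and of dimension $2n-1$. The Bernstein number of $X$ bounds the length of its semisimple quotients, so finitely many of the $\gamma X''$ have zero intersection. Thus $X=V_1\oplus\dots\oplus V_r$, where the $V_i$ are pairwise conjugate faithful simple modules. By Lemmata~\ref{hull}(b) and~\ref{MX}, the module $A/J=M/X$ embeds in $H(X)=\bigoplus_iH(V_i)$.
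\end{proof}

\subsection{Orbits of dimension at most four}\label{s4.3}
By Duflo's theorem, $A$ is a tensor product of primitive quotients corresponding to the simple ideals of $\s$. Non-zero orbits in simple Lie algebras other than $\mf{sl}(2)$ have dimension at least four. So, if $2n\le4$, then either $A/J$ is finite dimensional, or $A$ is a matrix algebra over $A_1\otimes A_2$, where $A_1$ and $A_2$ are infinite dimensional primitive quotients of $U(\mf{sl}(2))$. In both cases we can take all $V_i$ to be equal.

\begin{lem}\label{fd}
Theorem~\ref{main} holds if $A/J$ is finite dimensional.
\end{lem}

\begin{proof}
Here $A/J=\operatorname{End}_\C V(\la)$, for a dominant regular integral $\la$. Let $\Delta=\Delta(\la)/I\Delta(\la)$. By (P4), the module $J\Delta$ is non-zero. Let $V=J\Delta/Y$ be a simple quotient of it. Then $V$ is faithful, and $\Delta/Y$ is an extension of $V(\la)$ by $V$. This extension does not split, as $\Delta$ has simple top. By Lemma~\ref{hull}(b), $V(\la)$ embeds in $H(V)$.
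\end{proof}

\begin{lem}\label{sl2sl2}
Theorem~\ref{main} holds if $A=A_1\otimes A_2$, with $A_1$ and $A_2$ as above.
\end{lem}

\begin{proof}
Let $Y=\PP^1\times\PP^1$. By \cite{BB}, we have $A=\Gamma(Y,\mc D)$, for a sheaf $\mc D=\mc D_1\boxtimes\mc D_2$ of twisted differential operators such that $\Gamma$ is exact and sends simple $\mc D$-modules to simple modules or zero. Let $\mc N=\mc O(k,k)$, with $k$ large. By \cite[Theorem~1.1]{CP}, there is a section $\xi$ of $T_Y\otimes\mc N$ with isolated zeros and without invariant algebraic curves. As $H^1(Y,\mc N)=0$, it is the symbol of a first order section $P$ of $\mc N\otimes\mc D$. Adding a very general section $\gamma$ of $\mc N$ to $P$, we define $\mc S$ by the exact sequence
\begin{equation}\label{res}
0\to\mc D\otimes\mc N^{-1}\xrightarrow{\,P+\gamma\,}\mc D\to\mc S\to0 .
\end{equation}

We claim that $\mc S$ is simple. Its associated graded module is the structure sheaf of the reduced irreducible hypersurface $\{\xi=0\}\subset T^*Y$. So every proper quotient of $\mc S$ is holonomic. Let $\mc S'$ be a simple holonomic quotient. As there are no invariant curves, the characteristic variety of $\mc S'$ lies in the union of the zero section and the fibers over the zeros of $\xi$. Hence $\mc S'$ is either the delta module at a zero $p$ of $\xi$, or a vector bundle. In both cases, $P+\gamma$ annihilates a non-zero section of $\mc S'$.

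In the first case, $P$ preserves the finite dimensional pieces of the order filtration of $\mc S'$, so $\gamma(p)$ is confined to a countable set. In the second case, $\mc S'$ is a line bundle which is determined by $\mc D$, because $Y$ is simply connected. A non-zero section of it is annihilated by $P+\gamma$ for at most one $\gamma$, and $\dim\Gamma(Y,\mc N)>\dim\Gamma(Y,\mc S')$ for large $k$. Both cases are thus excluded by the choice of $\gamma$, which proves the claim.

Put $V=\Gamma(Y,\mc S)$ and $Q_i=\Gamma(\PP^1,\mc D_i\otimes\mc O(-k))$. Then $Q_i$ is isomorphic to a non-zero left ideal of the domain $A_i$, and \eqref{res} gives $V=A/(Q_1\otimes Q_2)$. Let $J_i$ be the smallest non-zero ideal of $A_i$, so that $J=J_1\otimes J_2$.

Suppose that $J_1\ne A_1$. Then $\mc D_1$ is the sheaf of differential operators on $\mc O(a)$, for some $a\ge0$. We have $A_1/J_1=\operatorname{End}_\C E_1$, where $E_1=\Gamma(\PP^1,\mc O(a))$, and $\Gamma$ is an equivalence for $\mc D_1$. The de Rham complex gives
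\[
\Ext^i_{A_1}(E_1,Q_1)\cong H^{i-1}(\PP^1,\mc O(-a-k-2)).
\]
The same formula with $k=0$ computes $\Ext^i_{A_1}(E_1,A_1)$. We obtain an exact sequence of $A_2$-modules
\[
0\to\Ext^1_{A_1}(E_1,V)\to Q_2^{\oplus(a+k+1)}\to A_2^{\oplus(a+1)} .
\]
Comparing ranks, we see that $\Ext^1_{A_1}(E_1,V)$ contains a copy of $A_2$. In particular, $V$ is non-zero, and hence simple. It is annihilated neither by $J_2$ nor, by Weyl's theorem, by $J_1$. So $V$ is faithful. Moreover,
\[
E_1\otimes\Ext^1_{A_1}(E_1,V)\cong\Ext^1_{A_1}(A_1/J_1,V)\cong\Hom_A(J_1\otimes A_2,V)/V\subset H(V).
\]
Therefore $A/(J_1\otimes A_2)$ embeds in a direct sum of copies of $H(V)$. By symmetry, so does $A/(A_1\otimes J_2)$. As $J\neq A$, at least one of these two modules is non-zero, and $A/J$ embeds in their direct sum.
\end{proof}

Tensoring with the simple module over the matrix factor, we obtain the remaining case. This completes the proof of Theorem~\ref{main}.

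\subsection{Proof of Theorem~A}
Let $V=V_1$ be as in Theorem~\ref{main}, and let $I'\supsetneq I$ be primitive. Then $U/I'$ is a quotient of $A/J$, and hence a subquotient of $\bigoplus_iH(V_i)$. So it has a finite filtration, each factor of which is a subquotient of some $H(V_i)$. One of these factors is a non-torsion $U/I'$-module. The ideals $J$ and $I'$ are defined over $\kk$, and $V_i$ is conjugate to $V$. Therefore $H(V)$ also has a subquotient which is a non-torsion $U/I'$-module.

It follows that $U/I'$ is a subquotient of $H(V)^{\oplus t}$, for some $t$. As there are finitely many $I'$, one value of $t$ works for all of them. By Lemma~\ref{hull}(a), $H(V)^{\oplus t}$ is a subquotient of the tensor product of $V$ and a finite dimensional module. \qed

\section{A criterion for finite length}\label{s5}

\subsection{Ideals for which finite length fails}
We call a simple module $V$ \emph{tame} if $E\otimes V$ has finite length, for all finite dimensional $E$. A simple submodule of $FV$, for a projective functor $F$ and a tame $V$, is again tame. Let $\la$, $x$ and $I$ be as in Theorem~B. Choose a dominant regular $\mu\in\la+\Lambda$, and put $T=T_\mu^\la$ and $T'=T_\la^\mu$.

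\begin{prop}\label{neg}
Assume that $x\neq e$ and, in case $\la$ is integral, that $x$ has more than one reduced expression. Then $I$ is the annihilator of a simple module which is not tame.
\end{prop}

\begin{proof}
Let $I_1=\Ann V(x\cdot\mu)$. If $\mu$ is not integral, set $I'=\Ann V(\mu)$. If $\mu$ is integral, choose a simple reflection $s$ with $xs<x$ and set $I'=\Ann V(s\cdot\mu)$. By (P3) and (P5), we have $I_1\subsetneq I'$. In both cases $I'$ has infinite codimension, so $U/I'$ is not artinian. By Theorem~A, there is a simple module $V_1$ with annihilator $I_1$ which is not tame.

By (P1) and (P2), we have $\Ann TV_1=I$. Let $V$ be a simple quotient of $TV_1$. By adjunction, $V_1$ embeds in $T'V$, so $V$ is not tame. Moreover, $\Ann V\supset I$ and
\[
\GK(U/\Ann V)\ge\GK(U/I_1)\ge\GK(U/I).
\]
By (V1), this forces $\Ann V=I$.
\end{proof}

\subsection{A semisimplicity lemma}
For module categories over fusion categories, results of the following kind are known, see \cite{EO}. We need a version which depends only on the fusion rules.

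\begin{lem}\label{PF}
Let $F_1=\Id,F_2,\dots,F_r$ be exact endofunctors of an abelian category in which all objects have finite length. Assume that $F_iF_j\cong\bigoplus_kF_k^{\oplus n_{ij}^k}$. Assume also that there are positive real numbers $b_i$ and $\kappa$ such that $\mathsf R=\sum_ib_iF_i$ satisfies $\mathsf R^2=\kappa\mathsf R$ with respect to these structure constants. Then all $F_i$ preserve semisimple objects.
\end{lem}

\begin{proof}
For a real function $\phi$ on objects which is additive on direct sums, put $(\mathsf R\phi)(X)=\sum_ib_i\phi(F_iX)$. Then $\mathsf R(\mathsf R\phi)=\kappa\mathsf R\phi$. Fix a simple object $S_0$, and let $h(X)$ be the multiplicity of $S_0$ in the top of $X$. Both $h$ and $\phi=\mathsf Rh$ are subadditive on short exact sequences. Let $\psi$ be the function which is additive on short exact sequences and agrees with $\phi$ on simple objects. Then $\psi\ge\phi$.

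For simple $S$, we have $(\mathsf R\psi)(S)\ge(\mathsf R\phi)(S)=\kappa\psi(S)$. So the additive function $\chi=\mathsf R\psi-\kappa\psi$ is non-negative. As $0\le b_1\chi\le\mathsf R\chi=0$, it vanishes. Hence $\psi(X)=\phi(X)$, for each $X=F_iS$.

Let $S_1,\dots,S_t$ be the composition factors of such an $X$. The equality $\psi(X)=\phi(X)$ says that all the inequalities $h(F_jX)\le\sum_kh(F_jS_k)$ are equalities. For $j=1$ we get $h(X)=[X:S_0]$. Since $S_0$ was arbitrary, $X$ is semisimple.
\end{proof}

\subsection{The cell of a simple reflection}
Let $\mu$ be dominant, regular and integral. Fix a simple reflection $s$, with two-sided cell $\mc J$, and a dominant integral $\nu$ with stabilizer $\{e,s\}$. Put $T_s=T_\mu^\nu$ and $T_s'=T_\nu^\mu$. Let $\mc C\subset\mc M_\mu$ consist of the modules annihilated by all $\theta_w$ with $w\notin\mc J\cup\{e\}$. Let $\mc C_s\subset\mc M_\nu$ consist of the modules $X$ with $T_s'X\in\mc C$. By (P1), (P3) and (P5), these are Serre subcategories which are stable under projective endofunctors, and $T_s\,\mc C\subset\mc C_s$.

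\begin{lem}\label{wall}
If $V\in\mc C_s$ is simple and $F$ is a projective endofunctor of $\mc M_\nu$, then $FV$ is semisimple of finite length.
\end{lem}

\begin{proof}
Let $F_1=\Id,F_2,\dots,F_r$ be the indecomposable projective endofunctors of $\mc M_\nu$ which do not vanish on $\mc C_s$. They form a basis of the split Grothendieck ring of projective endofunctors, taken modulo those which vanish on $\mc C_s$.

The functor $T_s'F_iT_s$ does not vanish on $\mc C$, so it has a summand $\theta_y$ with $y\in\mc J\cup\{e\}$. Composing $T_s'F_iT_s$ with $\theta_s$ on either side doubles it, which gives $sy<y$ and $ys<y$. By (P5), $y$ lies in the left cell and in the right cell of $s$. So $\theta_s$ is a summand of $\theta\theta_y$ and of $\theta_y\theta'$, for some projective functors $\theta$ and $\theta'$. Composing with $T_s$ and $T_s'$, we see that $\Id$ is a summand of $F_jF_i$ and of $F_iF_k$, for some $j$ and $k$. Our ring is thus a transitive unital $\mathbb Z_+$-ring. By \cite[Proposition~3.3.6]{EGNO}, its regular element $\mathsf R$ satisfies the assumptions of Lemma~\ref{PF}.

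Let $k=\GK(V)$. Consider the modules in $\mc C_s$ of dimension at most $k$, modulo those of dimension less than $k$. All objects of this quotient category have finite length, by additivity of Bernstein numbers. By Lemma~\ref{PF}, $FV$ becomes semisimple in it. So there are submodules $X_1,\dots,X_t\subset FV$ whose intersection has dimension less than $k$ and such that each $FV/X_i$ is simple in the quotient category. Enlarging $X_i$, we may assume that $FV/X_i$ has no non-zero submodule of dimension less than $k$.

By adjunction and the simplicity of $V$, the module $FV$ has no non-zero submodule and no non-zero quotient of dimension less than $k$. Hence each $FV/X_i$ is a simple module and $\bigcap_iX_i=0$.
\end{proof}

\begin{prop}\label{pos}
If $V\in\mc C$ is simple, then $\theta_wV$ has finite length, for all $w$.
\end{prop}

\begin{proof}
Consider the exact functor $\Phi=\bigoplus_yT_s\theta_y:\mc C\to\mc C_s$. We first show that $\Phi X=0$ implies $\dim X<\infty$. If $\Phi X=0$, then $X$ is annihilated by $\theta_y$ for all $y\in\mc J$, and hence for all $y\neq e$. By (P1) and (P2), the only prime ideal containing $\Ann X$ is then $I_0=\Ann V(\mu)$. It has finite codimension, so $X$ is finite dimensional.

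We may thus assume that some $T_s\theta_yV$ is non-zero. Let $V_0$ be a simple quotient of it. By adjunction, $V$ embeds in $\theta_{y^{-1}}T_s'V_0$. By Lemma~\ref{wall}, $\Phi\theta_wV$ has finite length.

Let $X_1\supset X_2\supset\dots$ be submodules of $\theta_wV$. The chain $\Phi X_i$ stabilizes, say from $i=i_0$ on. For $i\ge i_0$, the module $X_{i_0}/X_i$ is finite dimensional, and hence annihilated by $I_0$. As $X_{i_0}/I_0X_{i_0}$ is finite dimensional, our chain stabilizes.
\end{proof}

\subsection{Proof of Theorem~B}
The condition is necessary by Proposition~\ref{neg}. For the converse, let $V$ be simple with annihilator $I$, and let $V_1$ be a simple quotient of $T'V$. Then $V$ embeds in $TV_1$, so it suffices to show that $V_1$ is tame.

By (P1) and (P2), every projective functor which annihilates $T'TV(x\cdot\mu)$ annihilates $V_1$. If $x=e$, then (P3) gives $\theta_wV_1=0$ for all $w\ne e$. If $x\ne e$, then $\mu$ is integral and $x$ lies in the two-sided cell of a simple reflection, so $V_1$ lies in the corresponding category $\mc C$. In both cases, using Proposition~\ref{pos} in the second one, all $\theta_wV_1$ have finite length.

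For any dominant $\nu\in\mu+\Lambda$, the module $T_\nu^\mu T_\mu^\nu\theta_wV_1$ therefore has finite length. Since $T_\nu^\mu$ is exact and faithful, so does $T_\mu^\nu\theta_wV_1$. By (P1), $V_1$ is tame. \qed

\begin{cor}\label{allV}
All simple $\s$-modules are tame if and only if $\s$ has rank at most one.
\end{cor}

\begin{proof}
In rank one, every $x$ satisfies the condition of Theorem~B. In higher rank, the longest element of the Weyl group has more than one reduced expression.
\end{proof}

\section{Fine structure of Kac modules}\label{s6}

\subsection{Extensions which disappear on a wall}
In order to pass to Kac modules, we need to locate the infinite length inside one specific translation functor. Let $\la$ be dominant, regular and integral. Let $s$ be a simple reflection, and let $T$ be a translation functor from $\mc M_\la$ to the $s$-wall.

\begin{prop}\label{ext}
Assume that $\s$ has rank at least two, and let $A=U/\Ann\Delta(\la)$. There are a faithful simple $A$-module $V_1$, an $A$-module $M$ containing $V_1$ as an essential submodule, and a primitive ideal $I'$ of infinite codimension, such that $T(M/V_1)=0$ and $M/V_1$ is a non-torsion $U/I'$-module.
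\end{prop}

\begin{proof}
Let $w_0$ be the longest element of the Weyl group. Under (P4), the ideal $J$ corresponds to $\Delta(w_0\cdot\la)$. So $A/J$ has a simple subbimodule $Y$ which corresponds to
\[
\Delta(w_0s\cdot\la)/\Delta(w_0\cdot\la)=V(w_0s\cdot\la).
\]
By (P1), we have $TY=0$. The bimodule $Y$ is infinite dimensional, as $w_0s\ne e$. Its left annihilator $I'$ is thus a primitive ideal of infinite codimension. Since $Y$ is finitely generated on the right, it is a non-torsion $U/I'$-module.

By Theorem~\ref{main}, $Y$ embeds in $\bigoplus_iH(V_i)$. Its projection to one of the summands, say to $H(V_1)$, is non-torsion. Let $M\subset\widehat V_1$ be the preimage of this projection.
\end{proof}

\subsection{Kac modules}\label{s6.2}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be $\mf{gl}(m|n)$ or $\mf{osp}(2|2n)$, with its standard grading, and let $\s=[\g_0,\g_0]$. A $\g_0$-supermodule $V$ is extended by zero to $\g_1$, and
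\[
K(V)=U(\g)\otimes_{U(\g_0\oplus\g_1)}V\cong\textstyle\bigwedge(\g_{-1})\otimes V .
\]
We use two results of Chen and Mazorchuk. If $V$ is simple, then $K(V)$ has a simple top $L(V)$, and all simple $\g$-supermodules arise in this way, see \cite[Theorem~A]{CM}. If, in addition, $V$ has the central character of a typical weight, then $K(V)$ is simple, see \cite[Subsection~4.4]{CM}.

Assume that $\s$ has rank at least two. Let $\alpha$ be the odd simple root. Then $\g_{-1}$ is a simple $\g_0$-module with highest weight $-\alpha$, and $\alpha$ is the lowest weight of $\g_1$. Choose a simple reflection $s$ of $\s$, with root $\alpha_s$, such that $\langle-\alpha,\alpha_s^\vee\rangle=1$. Choose a weight $\mu$ of $\g_0$ whose restriction to $\s$ is dominant and integral with stabilizer $\{e,s\}$. The value of $\mu$ on the center of $\g_0$ is still at our disposal.

The weight $\la=\mu-\alpha$ is dominant and regular for $\s$. The functors $T=T_\la^\mu$ and $T'=T_\mu^\la$ are direct summands of $\g_{-1}^*\otimes-$ and $\g_{-1}\otimes-$, respectively. Take $V_1\subset M$ and $I'$ from Proposition~\ref{ext}, and let the center of $\g_0$ act on $M$ by $\la$. The module $TM=TV_1$ is non-zero by (P2). Let $V$ be a simple quotient of it.

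The adjoint map $M\to T'V$ does not vanish on the essential simple submodule $V_1$, so it is injective. We obtain
\begin{equation}\label{emb}
M\hookrightarrow T'V\subset\g_{-1}\otimes V\subset K(V).
\end{equation}
The module $M$ has infinite length. In fact, $U/I'$ embeds in a direct sum of copies of $M/V_1$, so every simple $U/I'$-module is a subquotient of $M$.

\begin{lem}\label{sing}
If $\mu([e_\alpha,e_{-\alpha}])=0$, where $e_{\pm\alpha}$ are root vectors, then $\g_1$ annihilates the image of \eqref{emb}.
\end{lem}

\begin{proof}
Let $A=U(\g_0)/\Ann\Delta(\la)$. For an $A$-module $X$, consider the composition
\[
\eta_X:\ X\to T'TX\subset\g_{-1}\otimes TX\to\g_1^*\otimes TX\subset\g_1^*\otimes\g_{-1}^*\otimes X .
\]
The first arrow is the unit of the adjunction, and the second one is given by the action of $\g_1$ on $K(TX)$. The map $\eta_X$ is natural in $X$, and it suffices to show that $\eta_M=0$.

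For $X=\Delta(\la)$, we have $TX=\Delta(\mu)$. By weights, the unit sends the highest weight vector of $X$ to a multiple of $e_{-\alpha}\otimes v_\mu$, where $v_\mu$ is the highest weight vector of $\Delta(\mu)$. A root vector $e_\beta\in\g_1$ sends this element to $[e_\beta,e_{-\alpha}]v_\mu$. For $\beta=\alpha$, the result is zero by assumption. For $\beta\neq\alpha$, it is zero because $\beta-\alpha$ is a sum of positive even roots. So $\eta_{\Delta(\la)}=0$.

By naturality, the components of $\eta_A(1)\in\g_1^*\otimes\g_{-1}^*\otimes A$ annihilate $\Delta(\la)$, and hence they vanish. By naturality again, $\eta_X=0$ for all $X$.
\end{proof}

\subsection{Proof of Theorem~C}
Condition (c) says that $\s$ has rank at most one. If it holds, then $K(V)$ has finite length already over $\g_0$, by Corollary~\ref{allV}. This gives (a) and, since every simple supermodule is a quotient of some $K(V)$, also (b).

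Assume now that $\s$ has rank at least two, and use the notation of Subsection~\ref{s6.2}. By adjusting $\mu$ on the center of $\g_0$, we can make it typical. Then $K(V)$ is simple. By \eqref{emb}, it has infinite length over $\g_0$, so (b) fails.

As $[e_\alpha,e_{-\alpha}]\notin\s$, we can also adjust $\mu$ so that Lemma~\ref{sing} applies. For each $\g_0$-submodule $X\subset M$, we then have
\[
U(\g)X=\textstyle\bigwedge(\g_{-1})X\quad\text{ and }\quad U(\g)X\cap(\g_{-1}\otimes V)=X .
\]
So distinct submodules of $M$ generate distinct submodules of $K(V)$, and (a) fails.

Finally, extend $I'$ to $U(\g_0)$ by letting the center act by $\la$. Any simple module $N$ annihilated by $I'$ is a subquotient $X/X'$ of $M$. The supermodule $U(\g)X/U(\g)X'$ is then a non-zero quotient of $K(N)$, for the appropriate parity of $N$. It therefore surjects onto $L(N)$. \qed

\begin{thebibliography}{KMMZ}

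\bibitem[BB]{BB} A.~Beilinson, J.~Bernstein. Localisation de $\mf g$-modules. C. R. Acad. Sci. Paris {\bf 292} (1981), 15--18.

\bibitem[Be]{Be} G.~Bellamy. Module structure of Weyl algebras. arXiv:2510.19344.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand. Tensor products of finite and infinite dimensional representations of semisimple Lie algebras. Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[BL]{BL} J.~Bernstein, V.~Lunts. On non-holonomic irreducible $D$-modules. Invent. Math. {\bf 94} (1988), 223--243.

\bibitem[CCM]{CCM} C.-W.~Chen, K.~Coulembier, V.~Mazorchuk. Translated simple modules for Lie algebras and simple supermodules for Lie superalgebras. Math. Z. {\bf 297} (2021); arXiv:1807.03834.

\bibitem[CM]{CM} C.-W.~Chen, V.~Mazorchuk. Simple supermodules over Lie superalgebras. Trans. Amer. Math. Soc. {\bf 374} (2021). Our references are to the 2018 arXiv version.

\bibitem[CP]{CP} S.~C.~Coutinho, J.~V.~Pereira. On the density of algebraic foliations without algebraic invariant sets. J. Reine Angew. Math. {\bf 594} (2006), 117--135.

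\bibitem[dSS]{dSS} F.~A.~dos Santos, J.~Schwarz. Irreducible non-holonomic modules for rational Cherednik algebras. arXiv:2607.27038.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. Tensor categories. Math. Surveys Monogr. {\bf 205}, Amer. Math. Soc., 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. On the Frobenius functor for symmetric tensor categories in fusion categories. J. Reine Angew. Math. {\bf 773} (2021).

\bibitem[Ga]{Ga} O.~Gabber. The integrability of the characteristic variety. Amer. J. Math. {\bf 103} (1981), 445--468.

\bibitem[Gr]{Gr} A.~Grothendieck. Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2). North-Holland, 1968.

\bibitem[Ja]{Ja} J.~C.~Jantzen. Einh\"ullende Algebren halbeinfacher Lie-Algebren. Springer, 1983.

\bibitem[Jo]{Jo} A.~Joseph. On the associated variety of a primitive ideal. J. Algebra {\bf 93} (1985), 509--523.

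\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple transitive $2$-representations of small quotients of Soergel bimodules. Trans. Amer. Math. Soc. {\bf 371} (2019); arXiv:1605.01373.

\bibitem[Ko]{Ko} B.~Kostant. On the tensor product of a finite and an infinite dimensional representation. J. Funct. Anal. {\bf 20} (1975), 257--285.

\bibitem[Lo]{Lo} I.~Losev. Bernstein inequality and holonomic modules. Adv. Math. {\bf 308} (2017); arXiv:1501.01260.

\bibitem[Lu]{Lu} V.~Lunts. Algebraic varieties preserved by generic flows. Duke Math. J. {\bf 58} (1989), 143--170.

\bibitem[Lus]{Lus} G.~Lusztig. Some examples of square integrable representations of semisimple $p$-adic groups. Trans. Amer. Math. Soc. {\bf 277} (1983), 623--653.

\bibitem[MMM]{MMM} M.~Mackaay, V.~Mazorchuk, V.~Miemietz. Applying projective functors to arbitrary holonomic simple modules. arXiv:2311.04191.

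\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel. Categorification of (induced) cell modules and the rough structure of generalised Verma modules. Adv. Math. {\bf 219} (2008), 1363--1426.

\bibitem[St]{St} J.~T.~Stafford. Non-holonomic modules over Weyl algebras and enveloping algebras. Invent. Math. {\bf 79} (1985), 619--638.

\end{thebibliography}

\end{document}
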